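\documentclass[10pt,reqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\setlist[enumerate,1]{label={\normalfont(\arabic*)},topsep=1pt,itemsep=1pt,leftmargin=30pt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\title[Taft Actions on Down-Up Algebras]{A Short Route to Taft Actions on Down-Up Algebras and Their Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crawford, Gaddis, and Won classified the actions of Taft algebras on noetherian graded down-up algebras and described the invariant rings $A^T$. We give short, elementary proofs of their four main theorems by working with the two normal elements of degree two. We also replace their sufficient conditions for $A^T$ to be Artin--Schelter Gorenstein by a single congruence which is necessary and sufficient.
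\end{abstract}

\maketitle

\section{Introduction}

Throughout, the base field $\kk$ is algebraically closed and has characteristic $0$.

Much of the classical invariant theory of finite groups survives when the polynomial ring is replaced by an Artin--Schelter (AS) regular algebra. For instance, there are noncommutative forms of the Shephard--Todd--Chevalley Theorem \cite{KKZ10} and of Watanabe's Theorem \cite{JZ}, and the latter extends to semisimple Hopf algebras \cite{KKZ09}. Without semisimplicity, most of what is known comes from examples. A natural test case is the \emph{Taft algebra} \cite{Taft}
\[
T_n=\kk\langle x,g \mid g^n-1,\; x^n,\; gx-\omega xg\rangle ,
\]
where $n\geqslant 2$ and $\omega$ is a primitive $n$th root of unity. Its actions have been examined on quantum planes \cite{GWY,CG}, quantum generalised Weyl algebras \cite{GW}, and path algebras \cite{KW}.

In \cite{CGW}, Crawford, Gaddis, and Won treated the noetherian graded \emph{down-up algebras} $A(\alpha,\beta)$ of Benkart and Roby \cite{BR}. These have generators $u,v$ and two cubic relations, recalled in Section 2. The purpose of this paper is to give simpler proofs of \cite[Theorems 1.1--1.4]{CGW}, using no result of that paper. The first of these theorems is the classification. Matrices are written in the basis $u,v$.

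\begin{thm}\label{thm:1}
The inner faithful homogeneous actions of $T_n$ on noetherian graded down-up algebras $A(\alpha,\beta)$ are exactly the following, where $0\leqslant k\leqslant n-1$, $q\in\kk^\times$, and $s$ is either square root of $\omega$:
\begin{enumerate}
\item $g=\begin{pmatrix}\omega^{k+1}&0\\0&\omega^k\end{pmatrix}$, \ $x=\begin{pmatrix}0&q\\0&0\end{pmatrix}$, \ $\alpha=\omega^{-(k+1)}(1+s)$, \ $\beta=-\omega^{-2(k+1)}s$;
\item $g=\begin{pmatrix}\omega^{k}&0\\0&\omega^{k+1}\end{pmatrix}$, \ $x=\begin{pmatrix}0&0\\q&0\end{pmatrix}$, \ $\alpha=\omega^{k+1}(1+s^{-1})$, \ $\beta=-\omega^{2(k+1)}s^{-1}$.
\end{enumerate}
\end{thm}

Interchanging $u$ and $v$ turns (2) into (1). In the next three theorems, $T=T_n$ acts on $A=A(\alpha,\beta)$ as in (1), and we put
\[
z=vu-\omega^{-(k+1)}uv,\qquad d=\gcd(k+1,n),\qquad e=\gcd(2k+1,n).
\]
The order of $s$ is $n$ or $2n$. We write $A^x$ for the kernel of $x$ on $A$.

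\begin{thm}\label{thm:2}\leavevmode
\begin{enumerate}
\item If $s$ has order $n$, then $A^x$ is a skew polynomial ring on $u$, $z$, and $v^n$.
\item If $s$ has order $2n$, then $u$, $z$, $v^{2n}$, and $x^{n-1}\cdot v^{2n-1}$ generate $A^x$. Moreover, $A^x\cong C/(f)$, where $C$ is AS regular of dimension four and $f$ is homogeneous, regular, and normal.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:3}
Let $s$ have order $n$.
\begin{enumerate}
\item $A^T$ is commutative.
\item $A^T$ is a polynomial ring exactly when $n$ divides $(k+1)(2k+1)$. In all other cases, its spectrum is the product of an affine line and a type $\mathbb A$ (that is, cyclic quotient) surface singularity.
\item $A^T$ is AS Gorenstein if and only if $e(k+1)+d(2k+1)\equiv 0 \pmod n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:4}
Let $s$ have order $2n$.
\begin{enumerate}
\item $A^T$ is not commutative.
\item $A^T$ is not AS regular.
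\item $A^T$ is AS Gorenstein if and only if $\max(e,2)(k+1)+d(2k+1)\equiv 0 \pmod n$. This holds in particular when \emph{(a)} $k=n-1$; \emph{(b)} $n\mid 4k+3$; or \emph{(c)} $n\geqslant 3$ and $n\mid 4k+2$.
\end{enumerate}
\end{thm}

The equivalence in Theorem \ref{thm:4} (3) appears to be new. In \cite{CGW}, the sufficiency of (a), (b), and (c) is proved case by case, and further Gorenstein examples are tabulated and left unexplained. The criterion also confirms two patterns suggested there (Corollary \ref{cor:patterns}).

The proofs rest on three observations. First, if the relations of $A$ are written in terms of $z$, then their images under $x$ factorise, and the parameters in Theorem \ref{thm:1} can be read off. Second, $A$ has another normal element $w$ of degree two, and $x$ acts on polynomials in $w$ like a quantum derivative. So, up to powers of $u$, the $x$-invariants are generated by $u$, $z$, and $w^n$. The fourth generator in Theorem \ref{thm:2} (2) is then a scalar multiple of $u^{-1}(z^n-w^n)$, and each of its relations takes one line to derive. Third, factoring out three normal elements from $A^T$ leaves a finite-dimensional algebra whose socle can be found by inspection. As a result, we need no Gaussian binomial identities, no homological determinants, and none of the theorems of Molien, Shephard--Todd--Chevalley, Watanabe, or Stanley.

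Several ingredients are borrowed. From \cite{CGW} we take the division into diagonal and antidiagonal $g$, the plan of computing $A^x$ before $A^T$, the congruence behind Theorem \ref{thm:3} (1), and the pair of elements proving Theorem \ref{thm:4} (1). The normal elements $z$ and $w$ are well known \cite{KMP,KKZ15}. Lemma \ref{lem:product} is a standard identity for generalised Weyl algebras, and skew derivations of down-up algebras are studied from that viewpoint in \cite{AB}. Computing a kernel up to powers of one invariant and then dividing is van den Essen's method for locally nilpotent derivations \cite{vdE}. Testing the Gorenstein property on an artinian quotient is classical in commutative algebra.

\medskip
\noindent\textbf{Organisation of this paper.} Section 2 lists the facts that we quote. Theorem \ref{thm:1} is proved in Section 3. Section 4 contains the identities satisfied by $z$ and $w$, from which Theorem \ref{thm:2} is deduced in Section 5. Theorems \ref{thm:3} and \ref{thm:4} are proved in Section 6.

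\section{Background and Preliminaries}

In $T_n$, the element $g$ is grouplike and $\Delta(x)=g\otimes x+x\otimes 1$. Thus, on a $T_n$-module algebra $A$, the element $g$ acts as an automorphism and
\[
x\cdot(pp')=(g\cdot p)(x\cdot p')+(x\cdot p)p'.
\]
The kernel $A^x$ is a $g$-stable subalgebra, and the invariant ring $A^{T_n}$ consists of its $g$-fixed elements. An action is \emph{inner faithful} if no nonzero Hopf ideal annihilates $A$. For $T_n$ this is equivalent to $x\cdot A\neq 0$, by \cite[Lemma 2.5]{KW}.

Let $V=\kk u\oplus\kk v$, let $\alpha,\beta\in\kk$ with $\beta\neq0$, and let $R\subseteq V^{\otimes 3}$ be spanned by
\[
\rho_1=v^2u-\alpha vuv-\beta uv^2,\qquad \rho_2=vu^2-\alpha uvu-\beta u^2v .
\]
The down-up algebra is $A(\alpha,\beta)=\kk\langle u,v\rangle/(R)$. It is bigraded by the degrees in $u$ and $v$. An action is \emph{homogeneous} if it preserves total degree. Such an action is the same thing as a $T_n$-module structure on $V$ for which $R$ is a submodule of $V^{\otimes3}$.

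We call the roots $\gamma,\delta$ of $t^2-\alpha t-\beta$, taken in either order, the \emph{roots of $A(\alpha,\beta)$}. With $z=vu-\gamma uv$, we have
\begin{equation}\label{eq:factor}
\rho_1=vz-\delta zv,\qquad \rho_2=zu-\delta uz
\end{equation}
in the free algebra. Interchanging $u$ and $v$ replaces $(\alpha,\beta)$ by $(-\alpha/\beta,1/\beta)$, and so inverts the roots. The algebra $A(\alpha,\beta)$ is a noetherian domain with PBW basis $\{u^iz^jv^\ell\mid i,j,\ell\geqslant0\}$; see \cite{BR,KMP}.

A connected graded algebra $B$ is \emph{AS Gorenstein} of dimension $m$ if, on both sides, it has injective dimension $m$ and $\operatorname{Ext}^i_B(\kk,B)$ is one-dimensional for $i=m$ and zero otherwise. It is \emph{AS regular} if it also has finite global and Gelfand--Kirillov dimensions. We use the standard fact that a graded iterated Ore extension of $\kk$ in $m$ variables of positive degree, twisted by automorphisms, is a noetherian AS regular domain of dimension $m$. We also use Rees' Lemma.

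\begin{lem}[{\cite[Theorem 1.2 (1)]{JZ}}]\label{lem:rees}
Let $B$ be noetherian and connected graded, and let $f\in B$ be a homogeneous regular normal element of positive degree. Then $B$ is AS Gorenstein if and only if $B/(f)$ is.
\end{lem}

Finally, a finite-dimensional connected graded algebra $F$ is AS Gorenstein if and only if its left and right socles are one-dimensional. Indeed, the socle is $\operatorname{Hom}_F(\kk,F)\neq0$, which gives necessity. Conversely, if the socle is $\kk$, then $F$ embeds in the injective hull $F^*$ of $\kk$, and equals it by dimension.

\section{Classifying the Actions}

The parameters in Theorem \ref{thm:1} all come from the following lemma.

\begin{lem}\label{lem:diagonal}
Make $V$ a $T_n$-module by $g\cdot u=\omega^{k+1}u$, $g\cdot v=\omega^kv$, $x\cdot u=0$, and $x\cdot v=qu$, where $q\neq0$. Then $R$ is a submodule of $V^{\otimes3}$ if and only if the roots are $\omega^{-(k+1)}$ and $\omega^{-(k+1)}s$, where $s^2=\omega$.
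\end{lem}

\begin{proof}
The space $R$ is $g$-stable because $g$ is diagonal. By \eqref{eq:factor},
\[
x\cdot z=q(1-\gamma\omega^{k+1})u^2,\qquad x\cdot\rho_2=q(1-\gamma\omega^{k+1})(1-\delta\omega^{k+1})u^3 .
\]
So $x\cdot\rho_2\in R$ if and only if one of the roots is $\omega^{-(k+1)}$. Take this root to be $\gamma$. Then $x\cdot z=0$, and
\[
x\cdot\rho_1=q(uz-\delta\omega^{2k+1}zu)\equiv q(1-\delta^2\omega^{2k+1})\,uz \pmod R .
\]
Since $uz\notin R$, the remaining condition is $\delta^2=\omega^{-(2k+1)}=\gamma^2\omega$.
\end{proof}

It remains to see that $g$ must be diagonal. The next lemma is contained in \cite[Proposition 1.1]{KK}; we include a quick proof.

\begin{lem}\label{lem:aut}
If the roots are $1$ and $\pm1$, then every $h\in\GL(V)$ preserves $R$. Otherwise, any $h\in\GL(V)$ which preserves $R$ is diagonal or antidiagonal.
\end{lem}

\begin{proof}
The image of $R$ in the commutative ring $\kk[u,v]$ is $(1-\alpha-\beta)uvV$. If $1$ is not a root, then this space is nonzero and its elements have greatest common divisor $uv$. Hence an $h$ which preserves $R$ permutes the lines $\kk u$ and $\kk v$.

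If $\gamma=1$, then $h(z)=\det(h)z$, and \eqref{eq:factor} gives $R=\{pz-z\phi(p)\mid p\in V\}$ with $\phi=\operatorname{diag}(\delta^{-1},\delta)$. Since $Vz\cap zV=0$, the map $h$ preserves $R$ if and only if it commutes with $\phi$. This is automatic if $\delta=\pm1$, and otherwise forces $h$ to be diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The listed actions exist by Lemma \ref{lem:diagonal}, with $u$ and $v$ interchanged in case (2). They are inner faithful because $x\neq0$ on $V$.

Conversely, consider an inner faithful homogeneous action. Then $x$ is nonzero and nilpotent on $V$, and $g$ is diagonalisable. Choose a $g$-eigenvector $v'$, with eigenvalue $\omega^k$ say, such that $u'=x\cdot v'\neq0$. Then $g\cdot u'=\omega^{k+1}u'$ and $x\cdot u'=0$, and $u',v'$ is a basis of $V$.

If every element of $\GL(V)$ preserved $R$ and the roots were $1$ and $\pm1$, we could apply Lemma \ref{lem:diagonal} in the basis $u',v'$. The squares of the roots would then differ by the factor $\omega\neq1$, which is absurd. By Lemma \ref{lem:aut}, $g$ is therefore diagonal or antidiagonal. If it is diagonal, then $\{\kk u',\kk v'\}=\{\kk u,\kk v\}$, and Lemma \ref{lem:diagonal} gives (1) or (2).

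Suppose that $g$ is antidiagonal. Its trace is zero, so $\omega=-1$ and $g^2=1$. After rescaling $v$, we may assume that $g$ interchanges $u$ and $v$. Write $x\cdot u=pu+rv$, so that $x\cdot v=-gx\cdot u=-ru-pv$. Modulo words containing $v$ at least twice,
\[
x\cdot vu^2\equiv(p-r)u^3-p\,vu^2+(p+r)uvu,\qquad x\cdot uvu\equiv(p-r)vu^2+p\,uvu,\qquad x\cdot u^2v\equiv p\,u^2v,
\]
and $x\cdot\rho_2$ must be a multiple of $\rho_2$. The coefficient of $u^3$ gives $p=r$. The coefficients of $vu^2$ and $u^2v$ in $x\cdot\rho_2$ are then $-p$ and $-\beta p$, whereas in $\rho_2$ they are $1$ and $-\beta$. Hence $p=r=0$, and $x$ vanishes on $V$, a contradiction.
\end{proof}

\section{Identities for the Normal Elements}

From now on, $T=T_n$ acts on $A$ as in Theorem \ref{thm:1} (1). Rescaling $u$, we take $q=1$. Let $N\in\{n,2n\}$ be the order of $s$, and set
\[
\gamma=\omega^{-(k+1)},\qquad \delta=\gamma s,\qquad z=vu-\gamma uv,\qquad w=vu-\delta uv,\qquad y=v^N .
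\]
We write $p\doteq p'$ when $p$ is a nonzero scalar multiple of $p'$. Applying \eqref{eq:factor} with the roots in both orders gives
\[
zu=\delta uz,\qquad vz=\delta zv,\qquad wu=\gamma uw,\qquad vw=\gamma wv .
\]
In particular $zw=wz$. Also $z-w\doteq uv$, and $g$ multiplies both $z$ and $w$ by $\omega^{2k+1}$.

Let $S$ be the skew polynomial ring generated by $u$ and $z$. The proof of Lemma \ref{lem:diagonal} shows that $x\cdot z=0$, so $S\subseteq A^x$. Since $A$ is a domain and $x\cdot(up)\doteq u(x\cdot p)$, we have
\begin{equation}\label{eq:cancel}
p\in A^x\iff up\in A^x .
\end{equation}

\begin{lem}\label{lem:product}
For $m\geqslant0$ we have $u^mv^m\doteq\prod_{j=0}^{m-1}(z-s^jw)$. In particular, $u^Ny\doteq z^N-w^N$.
\end{lem}

\begin{proof}
Use induction and $u^{m+1}v^{m+1}\doteq u^m(z-w)v^m=\delta^{-m}(z-s^mw)u^mv^m$.
\end{proof}

\begin{lem}\label{lem:derivative}
The powers of $w$ are left linearly independent over $S$, and
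\begin{equation}\label{eq:xw}
x\cdot w^m=(1-s)\,\frac{1-\omega^{-m}}{1-\omega^{-1}}\;u^2w^{m-1}\qquad(m\geqslant1).
\end{equation}
An element $p\in A$ lies in $A^x$ if and only if $u^rp\in\bigoplus_m Sw^{nm}$ for some $r\geqslant0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:product}, $u^mv^m$ is a nonzero multiple of $w^m$ plus a left $S$-combination of lower powers of $w$. The elements $u^mv^m$ are left independent over $S$ by the PBW basis. Hence so are the $w^m$, and the two families span the same left $S$-module.

We have $x\cdot w=(1-s)u^2$ and $(g\cdot w)u^2=\omega^{2k+1}\gamma^2u^2w=\omega^{-1}u^2w$. Substituting these in $x\cdot w^m=\sum_{i=0}^{m-1}(g\cdot w)^i(x\cdot w)w^{m-1-i}$ gives \eqref{eq:xw}.

Given $p\in A$, for large $r$ the element $u^rp$ is a left $S$-combination of the $u^mv^m$. So $u^rp=\sum p_mw^m$ with $p_m\in S$, and $x\cdot(u^rp)=\sum(g\cdot p_m)(x\cdot w^m)$. By \eqref{eq:xw}, this vanishes exactly when $p_m=0$ for all $m$ not divisible by $n$. Now apply \eqref{eq:cancel}.
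\end{proof}

When $N=2n$, we need one more element. As $z-w\doteq uv$ divides $z^n-w^n$, there is a unique $a\in A$ with
\[
ua=z^n-w^n .
\]
It has bidegree $(n-1,n)$, and it is $x$-invariant by Lemma \ref{lem:derivative}.

\begin{lem}\label{lem:relations}
The element $y$ is central and $x$-invariant. If $N=2n$, then for some $c,c'\in\kk^\times$,
\[
az=\delta za,\qquad au=ua-2z^n,\qquad a^2=c\,u^{2n-2}y,\qquad a\in c'z^{n-1}v+uA .
\]
\end{lem}

\begin{proof}
The element $u^Ny\doteq z^N-w^N$ commutes with $u$, since $\gamma^N=\delta^N=1$. Cancelling $u^N$ shows that $y$ is central, and $y\in A^x$ by Lemma \ref{lem:derivative}.

Let $N=2n$, so that $\gamma^n=1$ and $\delta^n=-1$. The three relations follow by cancelling $u$ from
\[
uaz=zua=\delta uza,\qquad uau=(z^n-w^n)u=-u(z^n+w^n),\qquad ua^2u=w^{2n}-z^{2n}\doteq u^{2n}y .
\]
The second relation shows that $au\notin uA$, so $a\notin uA$. The only PBW monomial of bidegree $(n-1,n)$ outside $uA$ is $z^{n-1}v$, which gives the last claim.
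\end{proof}

\section{The kernel of \texorpdfstring{$x$}{x}}

We treat both values of $N$ together. The exponent $\eps$ ranges over $\{0,1\}$ if $N=2n$. If $N=n$, then $\eps=0$ and the factor $a^\eps$ is omitted.

\begin{prop}\label{prop:basis}
The monomials $u^iz^ja^\eps y^\ell$, with $i,j,\ell\geqslant0$, form a basis of $A^x$.
\end{prop}

\begin{proof}
Let $B$ be their span. By Lemma \ref{lem:relations}, $B$ is a subalgebra of $A^x$. It contains $w^n$, because $z^n-w^n$ is a multiple of $u^ny$ if $N=n$, and is $ua$ if $N=2n$.

Modulo $uA$, the element $z^ja^\eps y^\ell$ is a nonzero multiple of $z^{j+\eps(n-1)}v^{\eps+N\ell}$. These are distinct PBW monomials, so the elements $z^ja^\eps y^\ell$ are linearly independent modulo $uA$. It follows that $B\cap uA=uB$. It also follows, on cancelling the least power of $u$ from a supposed dependence, that all the $u^iz^ja^\eps y^\ell$ are linearly independent.

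If $p\in A^x$, then $u^rp\in B$ for some $r$ by Lemma \ref{lem:derivative}. Using $B\cap uA=uB$ repeatedly, we get $p\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Part (1) is immediate from Proposition \ref{prop:basis}, since $y$ is central. Let $N=2n$.

The element $x^{n-1}\cdot v^{2n-1}$ lies in $A^x$ and has bidegree $(n-1,n)$. The only basis monomial of this bidegree is $a$, so for the claim about generators it suffices to show that $x^{n-1}\cdot v^{2n-1}\neq0$. By Lemma \ref{lem:product} and \eqref{eq:xw},
\[
u^{2n-1}(x^{n-1}\cdot v^{2n-1})\doteq x^{n-1}\cdot(u^{2n-1}v^{2n-1})\doteq u^{2n-2}w^n+(\text{terms with lower powers of } w),
\]
because none of $n+1,\dots,2n-1$ is divisible by $n$. This is nonzero.

Now form the graded Ore extension $C=S[y][b;\tau,\partial]$, where $\deg b=2n-1$ and
\[
\tau(u)=u,\quad\tau(z)=\delta z,\quad\tau(y)=y,\qquad\partial(u)=-2z^n,\quad\partial(z)=\partial(y)=0 .
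\]
The $\tau$-derivation $\partial$ is well defined, as $y$ is central and $\partial(zu)=-2\delta z^{n+1}=\partial(\delta uz)$. So $C$ is an AS regular domain of dimension four. The commutator $[b,u]=-2z^n$ anticommutes with both $b$ and $u$, whence $[b^2,u]=[b,u^2]=0$. Therefore the nonzero homogeneous element $f=b^2-c\,u^{2n-2}y$ commutes with $u$, $b$, and $y$. Also $fz=\delta^2zf$, since $\delta^{2n}=1$. Thus $f$ is regular and normal. By Lemma \ref{lem:relations}, sending $b$ to $a$ defines a homomorphism $C/(f)\to A^x$. It takes the spanning set $\{u^iz^jb^\eps y^\ell\}$ to a basis, and so is an isomorphism.
\end{proof}

\section{The invariant ring \texorpdfstring{$A^T$}{A T}}

Theorem \ref{thm:2} shows that $A^x$ is noetherian. Hence so is $A^T$, its fixed ring under the finite group $\langle g\rangle$. Consider the lattice
\[
L=\{(i,j)\in\ZZ^2\mid (k+1)i+(2k+1)j\equiv0 \pmod n\}\supseteq n\ZZ^2 .
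\]
Since $k+1$ and $2k+1$ are coprime, $L$ has index $n$, and its projections to the first and second coordinates are $e\ZZ$ and $d\ZZ$. The element $g$ fixes $y$, and it fixes $ua=z^n-w^n$ when $N=2n$. So Proposition \ref{prop:basis} shows that $A^T$ has basis
\begin{equation}\label{eq:ATbasis}
\{u^iz^ja^\eps y^\ell\mid i,j,\ell\geqslant 0,\ (i-\eps,j)\in L\}.
\end{equation}
Let $\Lambda$ be the set of triples $(i,j,\eps)$ with $0\leqslant i,j<n$ and $(i-\eps,j)\in L$, ordered componentwise.

\begin{lem}\label{lem:artinian}
Each of $y,z^n,u^n$ is regular and normal in $A^T$ modulo its predecessors. The algebra $F=A^T/(y,z^n,u^n)$ has basis $\{u^iz^ja^\eps\mid(i,j,\eps)\in\Lambda\}$. Its left and right socles are both spanned by the monomials indexed by the maximal elements of $\Lambda$.
\end{lem}

\begin{proof}
Up to nonzero scalars, multiplication on either side by $y$ or by $z^n$ acts on the basis \eqref{eq:ATbasis} by raising $\ell$ by $1$ or $j$ by $n$. Modulo $y$ and $z^n$, the relations of Lemma \ref{lem:relations} become $az=\delta za$, $au=ua$, and $a^2=0$. Multiplication on either side by $u^n$ then raises $i$ by $n$. Since $n\ZZ^2\subseteq L$, the first two claims follow.

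In $F$, the product of the monomials indexed by $\lambda,\lambda'\in\Lambda$ is a nonzero multiple of the monomial indexed by $\lambda+\lambda'$ if this lies in $\Lambda$, and is zero otherwise. So $F$ is $\ZZ^3$-graded, and its socles are spanned by monomials. If $\lambda\leqslant\mu$ in $\Lambda$, then $\mu-\lambda\in\Lambda$. Hence a monomial lies in either socle exactly when its index is maximal.
\end{proof}

One argument now decides the Gorenstein property for both values of $N$.

\begin{prop}\label{prop:gorenstein}
Put $e'=e$ if $N=n$, and $e'=\max(e,2)$ if $N=2n$. Then $A^T$ is AS Gorenstein if and only if $(e',d)\in L$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:rees} and \ref{lem:artinian}, $A^T$ is AS Gorenstein if and only if $\Lambda$ has a unique maximal element. This happens if and only if $\Lambda$ contains the triple $\mu$ formed from the largest values of the three coordinates on $\Lambda$.

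The largest value of $j$ is $n-d$. If $N=n$, then the values of $i$ are the multiples of $e$ in $[0,n)$, so $\mu=(n-e,n-d,0)$. If $N=2n$, then $(1,0,1)\in\Lambda$, and the values of $i$ are the integers in $[0,n)$ congruent to $0$ or $1$ modulo $e$. So $\mu=(n-e'+1,n-d,1)$. In both cases, $\mu\in\Lambda$ if and only if $(n-e',n-d)\in L$, that is, $(e',d)\in L$.
\end{proof}

\subsection{The case \texorpdfstring{$N=n$}{N=n}}

Here $n$ is odd, since $s$ and $s^2$ have the same order, and $\delta^n=1$.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Put $\eta=\delta^{(n+1)/2}$, so that $\eta^2=\delta$ and $\eta^n=1$. The elements $m_{i,j}=\eta^{ij}u^iz^j$ satisfy
\[
m_{i,j}\,m_{i',j'}=\eta^{ji'-ij'}\,m_{i+i',\,j+j'} .
\]
The determinant of two vectors of $L$ is divisible by the index $n$. By \eqref{eq:ATbasis}, $A^T$ is therefore a polynomial ring in $y$ over the commutative monoid algebra $\kk[L\cap\NN^2]$. This proves (1).

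Since $d$ and $e$ are coprime divisors of $n$, the number $m=n/de$ is an integer. Every point of $L$ has the form $(ei,dj)$, and such a point lies in $L$ if and only if
\[
\frac{k+1}{d}\,i+\frac{2k+1}{e}\,j\equiv0\pmod m .
\]
Both coefficients are units modulo $m$. So $\kk[L\cap\NN^2]$ is the ring of invariants of $\kk[X,Y]$ under a diagonal cyclic group of order $m$ containing no reflections. If $m=1$, this is a polynomial ring. If $m>1$, it is a type $\mathbb A$ singularity, and $A^T$ is singular because it has dimension three and needs at least four homogeneous generators, corresponding to $y$, $X^m$, $Y^m$, and some $X^iY$. Finally, $de=\gcd((k+1)(2k+1),n)$, so $m=1$ if and only if $n\mid(k+1)(2k+1)$. This proves (2), and (3) is Proposition \ref{prop:gorenstein}.
\end{proof}

\subsection{The case \texorpdfstring{$N=2n$}{N=2n}}

Here $\delta^n=-1$, so $z^n$ anticommutes with $u$.

\begin{proof}[Proof of Theorem \ref{thm:4}]
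(1) The invariants $z^n$ and $u^{2k+1}z^{n-k-1}$ anticommute, and their product is nonzero.

(2) Let $H(X,Y)$ and $h(X,Y)$ be the bigraded Hilbert series of $A^T$ and $F$, where $X$ and $Y$ record the degrees in $u$ and $v$. By Lemma \ref{lem:artinian},
\[
h=(1-X^n)(1-X^nY^n)(1-Y^{2n})\,H .
\]
Suppose that $A^T$ has finite global dimension. As it is noetherian, $\kk$ has a finite resolution by finitely generated bigraded free modules, so $1/H$ is a polynomial. Hence $h$ divides $(1-X^n)(1-X^nY^n)(1-Y^{2n})$, which is a product of distinct irreducible factors of the forms $1-\zeta X$, $1-\zeta XY$, and $1-\zeta Y$. Each of $u,z,a$ has positive degree in $u$, so $h(0,Y)=1$ and no factor $1-\zeta Y$ divides $h$. Also $h(1,1)=\dim F\neq0$, so $1-XY$ does not divide $h$. Therefore $h$ has degree at most $n-1$ in $Y$. But $ua$ is a nonzero element of $F$ of bidegree $(n,n)$, a contradiction.

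(3) The criterion is Proposition \ref{prop:gorenstein}. It remains to check that $n$ divides $\kappa=e'(k+1)+d(2k+1)$ in the three listed cases. In case (a), $k+1=d=n$. In case (b), $d=e=1$, so $\kappa=4k+3$. In case (c), $e=n$ if $n$ is odd, while $e=n/2$ is odd if $n$ is even. As $n\geqslant3$, we get $e\geqslant3$, so $e'=e$ and $e\mid\kappa$. If $n$ is even, then also $d\equiv k+1\pmod 2$, so $\kappa$ is even and $n=2e$ divides $\kappa$.
\end{proof}

The two statements below were suggested at the end of \cite{CGW} on the basis of computations.

\begin{cor}\label{cor:patterns}
Let $s$ have order $2n$.
\begin{enumerate}
\item If $n$ is a power of $2$, then $A^T$ is AS Gorenstein only for $k=n-1$.
\item If $n$ is an odd prime, then $A^T$ is AS Gorenstein only in cases \emph{(a)}, \emph{(b)}, and \emph{(c)} of Theorem \ref{thm:4}.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) we have $e=1$, so $\kappa=2(k+1)+d(2k+1)$ is an odd multiple of $d$. It is divisible by $n$ only if $d=n$. In (2), either $d=n$, which is (a); or $e=n$, which is (c); or $d=e=1$, in which case $\kappa=4k+3$.
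\end{proof}

\begin{example}
For $n=2$ and $k=0$, the algebra $F$ has basis $1,uz,ua,za$. Its socle is three-dimensional, which recovers the example from \cite{CGW} in which $A^T$ is not AS Gorenstein although $n\mid4k+2$. For $n=9$, $k=1$, and $N=18$, we have $d=1$, $e=3$, and $\kappa=9$. So $A^T$ is AS Gorenstein, although none of (a), (b), or (c) applies. This is the first of the unexplained entries in the table of \cite{CGW}.
\end{example}

\end{document}
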